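# The structure of graphs with no cycle of length divisible by 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chu, Park and Ryu proved that a 2-connected graph on $n$ vertices with no cycle of length divisible by 4 has at most $(3n-1)/2$ edges. Hu and Zhang determined the extremal graphs. We describe *all* graphs with no such cycle. From this description we obtain the exact edge bound for every girth, and sharp linear lower bounds on the number of vertices of degree 2. No computer is used.

## 1. Introduction

Call a graph *good* if it has no cycle of length divisible by 4. Write $n$, $m$ and $n_2$ for the numbers of vertices, edges, and vertices of degree 2. The best previous results known to us are the following.

- Győri, Li, Salia, Tompkins, Varga and Zhu [6] proved that good graphs are planar and satisfy $m\le\lfloor 19(n-1)/12\rfloor$.
- Chu, Park and Ryu [3] proved that 2-connected good graphs satisfy $m\le\lfloor(3n-1)/2\rfloor$, which is sharp for $n\ge12$.
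- Hu and Zhang [7] characterized the graphs attaining each of these two bounds.
- Dean, Lesniak and Saito [4] proved that a good graph of minimum degree at least 2 has $n_2\ge3$. Choi, Chu, Kim and Park [2] found all such graphs with $n_2=3$; they have $n\le8$.

Our main theorem needs no extremality or degree assumption. The *basic graphs* are four explicit families of $\mathbb Z_4$-weighted graphs, and an *expansion* is obtained by subdividing edges and doubling odd edges. Both are defined in Section 2.

**Theorem 1.** A 2-connected weighted graph is good if and only if it is an expansion of a basic graph. In particular, a graph is good if and only if each of its 2-connected blocks, with all weights equal to 1, is such an expansion.

**Theorem 2.** Let $g\ge3$ and $k=\lfloor(g+1)/4\rfloor$. Put $\gamma=5$ if $g=4k-1$, $\gamma=1$ if $g\in\{4k,4k+1\}$, and $\gamma=0$ if $g=4k+2$. Every 2-connected good graph of girth at least $g$ satisfies
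$$m\le\left\lfloor\frac{(2k+1)(n-2)+\gamma}{2k}\right\rfloor .$$
For each $g$, equality is attained for all sufficiently large $n$.

The case $g=3$ is the theorem of [3], which we do not use. For triangle-free graphs the bound improves to $\lfloor(3n-5)/2\rfloor$. The upper bound for $g=4k+2$ is immediate from planarity.

**Theorem 3.**

1. Every 2-connected good graph has $n_2\ge(n+3)/4$. Equality occurs for every value $n_2\ge4$.
2. Every good graph of minimum degree at least 2 has $n_2\ge n/8+2$. Equality occurs for every value $n_2\ge3$.

We borrow several ideas. Lemma 4(a)–(c) below consists of weighted forms of observations in [4, 6]. Recording path residues across a 2-cut comes from [3]. The smallest cap of type 2 appears in [3, 6]. The graphs $S_7$ and $R_9$ of [7] are subdivisions of two of our exceptional graphs.

## 2. The basic graphs

A *weighted graph* is a loopless multigraph with edge weights $w(e)\in\mathbb Z_4$. The weight of a subgraph is the sum of its edge weights, and the subgraph is *odd* or *even* accordingly. A weighted graph is *good* if no cycle has weight 0, so that every even cycle has weight 2. It is *balanced* if it has no odd cycle.

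Two parallel edges form a cycle, called a *digon*. Two vertices joined by at least two edges count as 2-connected. We identify faces with their boundaries.

*Switching* at a vertex adds 2 to the weights of its edges. *Negation* replaces $w$ by $-w$. Both preserve parities and goodness, and graphs related by these operations are *equivalent*.

An *expansion* is obtained by repeatedly applying the following operations:

- replace an edge by a two-edge path of the same total weight;
- replace an odd edge by two parallel edges, each having its weight.

Clearly an expansion of $G$ is good if and only if $G$ is good.

For a weighted graph $H$ with two distinct *terminals* $x,y$, the *spectrum* $\Sigma(H)$ is the set of weights of its $x$–$y$ paths. Up to equivalence and exchange of the terminals, a **cap** is one of the following.

- *Type 1.* Take an odd cycle $N$ and two subpaths $X,Y$ whose edges all have weight 0. The subpaths are disjoint or meet only in one common end. If $X$ is a single vertex, call it $x$. Otherwise add a vertex $x$ joined to every vertex of $X$ by an edge of weight 1. Define $y$ from $Y$ in the same way. An odd digon is an example.
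- *Type 2.* Take a cycle $N$ consisting, in order, of a vertex $y$ and two disjoint paths $A,B$, which may be single vertices. The edge from $A$ to $B$ has weight 1, and all other edges of $N$ have weight 0. Add a vertex $x$ joined to every vertex of $A\cup B$ by an edge of weight 1.

Let $D_0$ be the cycle $d_1d_2d_3d_4$ with $w(d_1d_2)=w(d_3d_4)=1$ and $w(d_2d_3)=w(d_4d_1)=0$. The **basic graphs** are, up to equivalence, the following.

**(O)** A digon of weight 2.

**(A)** An *annulus*: a 2-connected plane weighted graph with exactly two odd faces, such that every vertex lies on an odd face, every edge on neither odd face is odd, and every other face has weight 2.

**(L)** A *capped ladder*. Start with a cap and perform any sequence of the following steps.

- Add a *rail*: an edge of any weight from a terminal to a new vertex, which replaces that terminal.
- Add a *rung*: an edge between the terminals whose weight is the odd element of the current spectrum.

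Finally, identify the terminals of the resulting graph $H$ with those of a second cap $H'$ satisfying $0\notin\Sigma(H)+\Sigma(H')$.

**(X)** An *exceptional graph*, of one of three kinds.

- **(X1)** A type 2 cap, weighted as above, together with an edge $xy$ of weight 0. This is a wheel.
- **(X2)** The prism $\Pi$ or its contraction $\Pi/zz'$. Here $\Pi$ consists of $D_0$, edges $zd_1,zd_2,zz'$ of weight 0, and edges $z'd_3,z'd_4$ of weight 1.
- **(X3)** The cube $\Gamma$, consisting of $D_0$, a copy $c_1c_2c_3c_4$ of $D_0$, and edges $c_id_i$ of weights $0,1,0,3$ for $i=1,2,3,4$. The following modifications are allowed.
  - Contract one or both of $c_2c_3,c_4c_1$. If both are contracted, keep only one of the resulting parallel edges. If exactly one is contracted, to a vertex $v$, the other may be subdivided into edges of weight 0, with each new vertex joined to $v$ by an edge of weight 1.
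  - Contract one of $c_1d_1,c_3d_3$.

### Every basic graph is good

In an annulus, a cycle separating the odd faces is odd. Any other cycle bounds a disc with no interior vertex. This disc is cut by $r$ odd chords into $r+1$ faces of weight 2, so the cycle has weight $2(r+1)-2r=2$.

A type 1 cap is an annulus. The weight of an $x$–$y$ path depends only on which gap between $X$ and $Y$ it traverses, and the two gaps have different parities. A type 2 cap has cycle weights in $\{1,2,3\}$ and spectrum $\{1,2\}$. Thus every cap is good, and its spectrum consists of one odd and one even element.

A rail translates the spectrum. A rung preserves the spectrum and creates only cycles that are odd or have weight 2. Hence capped ladders are good. So are the graphs (X1).

Both arcs between opposite vertices of $D_0$ have weight 1. In $\Pi$, a cycle through $zz'$ is therefore odd or of weight 2. A cycle through just one of $z,z'$ is odd. The remaining cycles are $D_0$ and $zd_1d_4z'd_3d_2$, both of weight 2.

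In $\Gamma$, a cycle using exactly two consecutive edges $c_id_i$ is odd. A cycle using none, two opposite ones, or all four has weight 2.

Deleting edges and contracting edges of weight 0 preserve goodness. Finally, insert the new vertices of (X3) one at a time. A cycle using the new edge $vu$ continues along an edge $uu'$. Either it is the triangle $vuu'$, of weight 2, or replacing $vuu'$ by $vu'$ gives an old cycle of the same weight.

This proves the "if" part of Theorem 1.

## 3. The 3-connected case

Good weighted graphs are planar: replace the edges by paths of suitable lengths and apply [6, Lemma 2].

**Lemma 4.** The following hold in a good weighted graph.

(a) Three internally disjoint paths with the same ends and the same parity are odd and have equal weights.

(b) There is no balanced subdivision of $K_4$.

(c) Let $C,C'$ be odd cycles with at most one common vertex. Let $P,Q$ be disjoint $C$–$C'$ paths, one of which is the common vertex if there is one. Then $w(C)+w(C')=2w(P)+2w(Q)$.

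(d) An odd cycle and an even cycle disjoint from it are not joined by three disjoint paths.

(e) A $K_4$ with four odd triangles is equivalent to the $K_4$ consisting of a star with weights 0 and a triangle with weights 1. The same applies to subdivisions, with each subdivided edge given its total weight.

*Proof.* (a) The three pairwise sums of the weights all equal 2.

(b) All seven cycles would have weight 2. But the four triangles and the three quadrilaterals each sum to twice the total weight, and $8\not\equiv6\pmod 4$.

(c) There are four cycles consisting of $P$, $Q$ and an arc of each of $C,C'$. Two of them are even, and these use complementary arcs. Add their weights.

(d) Take two of the paths. If their ends split the even cycle into even arcs, these arcs have weights 0 and 2. Combining them with the two arcs of the odd cycle gives all four residues. Hence all three arcs between consecutive ends are odd, which is impossible on an even cycle.

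(e) The quadrilaterals are even, so they have weight 2. The three perfect matchings therefore have the same odd weight, which we make 1 by negation. Each matching has one odd edge, so the odd edges form a star or a triangle. A star would give an even triangle. Now switch the three even edges to weight 0. ∎

For the rest of this section, $G$ is simple, 3-connected, good and plane. We use the following standard facts [5]. Faces are induced nonseparating cycles. Two faces meet in nothing, a vertex or an edge. The faces at a vertex form a subdivided wheel. Note also that the number of odd faces is even.

Let $o(v)$ be the number of odd faces containing $v$.

**Lemma 5.** We have $o(v)\ge1$. If $o(v)$ is odd, then $o(v)\le3$.

*Proof.* The first claim follows from Lemma 4(b). Suppose that $o(v)\ge5$ is odd. In the wheel at $v$, keep one spoke between each two consecutive odd faces, and call these spokes $s_1,s_2,\dots$ cyclically. The rim and all resulting sectors are odd.

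The spokes $s_{i-2},s_i,s_{i+2}$ and the rim between them form a balanced theta graph. So every $s_i$ is odd by Lemma 4(a). The rim together with $s_1,s_2,s_3$ now contradicts Lemma 4(e). ∎

**Lemma 6.** Suppose that $G$ has an even face $D$ and more than two odd faces. Then it has exactly four odd faces, and $D$ is one of the following:

- a *square*: a quadrilateral whose edges are alternately odd and even, one on each odd face;
- a *wedge*: a triangle $vuu'$ with $vu,vu'$ odd, whose *apex* $v$ lies on three odd faces and whose even *base* $uu'$ lies on the fourth.

Every vertex of $D$ other than an apex lies on at most two odd faces. If $D$ is a square weighted as $D_0$, then every path joining opposite vertices of $D$ with interior outside $D$ has weight 1.

*Proof.* The graph $K=G-V(D)$ is connected. It is balanced by Lemma 4(d) and Menger's theorem. Choose $\pi:V(G)\to\mathbb Z_2$ with $w(uv)\equiv\pi(u)+\pi(v)\pmod 2$ on all edges of $K$ and $D$.

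Call the edges between $K$ and $D$ *legs*, and give a leg $uv$ the colour $w(uv)+\pi(u)+\pi(v)\bmod2$. The union of $K$, $D$ and the legs of either colour is balanced. By Lemma 4(b), each colour reaches at most two vertices of $D$. If it reaches two, then by Lemma 4(a) both arcs of $D$ between them are odd. Every vertex of $D$ has a leg, so $D$ has at most four vertices.

Faces disjoint from $D$ are even. Every other face, apart from $D$, contains exactly two legs, which are consecutive around $D$. It is odd exactly when their colours differ. So the colour changes at least four times around $D$.

If $D$ has four vertices, each sees one colour and the colours alternate. Thus $D$ is a square, and the claim about paths follows from Lemma 4(a).

If $D$ is a triangle, exactly one vertex $v$ sees both colours, and the other vertices $u,u'$ see different colours. So $vu$ and $vu'$ are odd, and the other face on $uu'$ is odd. This face avoids $v$, and all remaining odd faces contain $v$. Thus $o(v)$ is odd and at least 3, and Lemma 5 gives $o(v)=3$.

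The bound for non-apex vertices holds because each odd face meets $D$ in just a vertex or an edge. ∎

**Lemma 7.** If all faces of $G$ are odd, then $G=K_4$.

*Proof.* If an edge $e$ lies on faces $F,F'$, then $w(F)+w(F')-2w(e)=2$. So $e$ is odd exactly when $w(F)\ne w(F')$.

Let $Z$ be the set of odd edges, and let $f_i$ be the number of faces of weight $i$. Summing over the faces of each weight gives $f_1\equiv w(Z)\equiv3f_3\pmod4$. Hence the number of faces is divisible by 4.

Every simple 3-connected graph other than $K_4$ has an edge whose deletion leaves a subdivision of a simple 3-connected graph [1]. Here the resulting graph has exactly one even face, so it has at most four odd faces by Lemma 6. Thus $G$ has at most six faces. It therefore has four, and $G=K_4$. ∎

**Proposition 8.** Either $G$ has two odd faces and is an annulus, or it has four odd faces and is exceptional. In the second case the odd faces do not all have the same weight. Moreover, the two odd faces on the odd edges of any square have different weights.

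*Proof.* By Lemmas 5–7, there are two or four odd faces. If there are two, Lemmas 5 and 4(a) show that $G$ is an annulus. Suppose there are four. If there is no even face, Lemmas 7 and 4(e) give (X1). So assume that there is an even face.

**Step 1: all wedges have the same apex.** Suppose $v\ne v'$ are apexes. They lie on two common odd faces $F,F'$, so $vv'$ is the edge between these faces. The third odd face $F''$ at $v$ avoids $v'$, and hence contains the base of each wedge with apex $v'$.

All even faces at $v$ are wedges with apex $v$. We may assume that some lie between $F$ and $F''$ around $v$. Then $F\cap F''=\{v\}$, and the bases of these wedges form an even $F$–$F''$ path avoiding $v$. An edge from $v'$ to the base of one of its wedges is an odd $F$–$F''$ path avoiding $v$. These two paths contradict Lemma 4(c).

**Step 2: suppose there is no square.** All faces but one contain the apex $x$. So $G-x$ is a cycle and $G$ is a wheel.

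The three odd faces at $x$ divide the spokes into three groups. The rim and one spoke from each group form a subdivision of $K_4$ as in Lemma 4(e). Some chosen spoke is odd, since a wedge exists. Hence exactly one chosen spoke $xy$ is even, and $y$ is the centre of the even star. This spoke is alone in its group.

Normalize as in Lemma 4(e), and switch at the other rim vertices to give their spokes weight 1. All bases then have weight 0, and we have (X1).

**Step 3: suppose there is a square $D$.** Switch so that $D=D_0$. Let $F_i$ be the odd face containing $d_id_{i+1}$, with indices modulo 4.

Choose a point inside each odd face. A point inside any square can be joined to these four points by arcs crossing its edges. The apex, if it exists, can also be joined to them, using one wedge to reach the fourth face. All these arcs can be drawn without crossings. As $K_{3,4}$ is not planar, there is at most one further square or apex besides $D$.

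The wedges, if any, are consecutive around their apex. Otherwise some closed curve through the apex, two wedges and the odd face on their bases would separate two of the other odd faces. This is impossible, since both share with $D$ an edge missed by the curve.

*Case 3a: $D$ is the only even face.* Every face meets $D$, so $G-V(D)$ is a tree, and each $d_i$ has one leg. Let $l_i$ be the weight of this leg. The tree is a single vertex, or an edge $zz'$ with two consecutive legs at each end. Regard a single vertex as a contracted edge $zz'$ of weight 0, with $z$ adjacent to $d_1,d_2$. Put $\mu=w(zz')$. Lemma 6 gives
$$l_1+\mu+l_3=l_2+\mu+l_4=1.$$

Suppose $z$ is adjacent to $d_1,d_2$. If $z\ne z'$, the cycle $zd_1d_4z'd_3d_2$ has weight $2-2\mu$. So $\mu$ is even, and we may switch it to 0. Since $F_1$ is odd, $l_1\equiv l_2\pmod 2$. By symmetry both are even. Switching at both $z$ and $z'$ if necessary gives $l_1=0$. If $l_2=2$, negate and then switch at $d_2$ and $d_3$. We obtain (X2).

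Otherwise we may suppose that $z$ is adjacent to $d_2,d_3$. The cycle $zd_2d_1z'd_4d_3$ has weight $-2\mu$, so $\mu$ is odd. Put $c_2=c_3=z$ and $c_4=c_1=z'$, let $D'$ be the edge $zz'$, and apply the normalization below.

*Case 3b: there is another even face.* Let $D'$ bound the second square or the union of the wedges. The four odd faces occur in the same cyclic order around $D$ and $D'$, by the drawing of $K_{2,4}$ above. So we can choose labels such that $F_i\cap D'$ is a path $P_i$ from $c_i$ to $c_{i+1}$. In the wedge case these paths are the two extreme spokes, the path of bases, and the apex alone.

Both $c_i$ and $d_i$ lie on $F_{i-1}\cap F_i$, so they are equal or joined by the edge common to these faces. Hence $F_i$ consists of $d_id_{i+1}$, $P_i$ and these connections. This accounts for all of $G$. Let $l_i=w(c_id_i)$, with $l_i=0$ if $c_i=d_i$.

The paths $P_i$ alternate in parity, and the odd ones are single edges. Suppose $P_2,P_4$ are odd. Then $F_1$ and $F_3$ are disjoint. They are joined by the even edge $d_2d_3$ and by the odd edge $P_2$. Both edges lie in $F_2$, so they avoid $d_4d_1$. Pairing each with $d_4d_1$ contradicts Lemma 4(c). Thus $P_1,P_3$ are odd.

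*Normalization.* Since every $F_i$ is odd, the $l_i$ alternate in parity. By reflection, assume that $l_1,l_3$ are even. The only possible common vertices of $D$ and $D'$ are then $c_1=d_1$ and $c_3=d_3$. They cannot both occur: two squares share at most one vertex, and otherwise one of $c_1,c_3$ lies on three odd faces. By rotation, assume $c_3\ne d_3$.

If $c_1\neq d_1$, switch at $c_1$ to make $l_1=0$. Switch at the other vertices of $D'$ so that the odd edges on or inside $D'$ have weight 1 and the even ones have weight 0. This is possible because the faces inside $D'$ have weight 2.

Lemma 6 now gives $l_1+l_3=l_2+l_4=0$. After rotating the labels by two if necessary, $(l_1,l_2,l_3,l_4)=(0,1,0,3)$. This is (X3).

Finally, (X1) has faces of weights 1 and 3. In Step 3 the square $D$ was arbitrary, and every outcome has $\{w(F_1),w(F_3)\}=\{1,3\}$. ∎

## 4. Recognizing caps

**Proposition 9.** Let $e=xy$ be an edge of a simple 3-connected weighted graph $G$. Suppose $G$ is good for some even value of $w(e)$ and for some odd value, with the other weights fixed. Then $H=G-e$ is a cap with terminals $x,y$.

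*Proof.* No two elements of $\Sigma(H)$ differ by 2, since adding the two values of $w(e)$ would then produce every residue.

Let $L,R$ be the faces containing $e$, and call the other faces *inner*. Changing the parity of $e$ changes the parities of exactly $L$ and $R$. By Proposition 8, the number $j$ of odd inner faces is 1, 2 or 3.

*Case $j=1$.* Let $N$ be the odd inner face. The two weightings give annuli with odd faces $N,L$ and $N,R$. So every vertex other than $x,y$ lies on $N$, and every edge of $H$ outside $N$ is odd.

If $x\notin N$, an inner face at $x$ avoids $y$. It is therefore a triangle with an even edge on $N$. These even edges form a path $X$. If $x\in N$, put $X=\{x\}$. Define $Y$ likewise.

The paths $X,Y$ can meet only in ends, and they do not cover all edges of the odd cycle $N$. Switch their edges to weight 0. The edges of $H$ at a terminal outside $N$ then have equal weights, which we switch to 1. So $H$ has type 1.

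*Case $j=2$.* When $L,R$ are even, $G$ is an annulus. In that weighting $e$ is odd, and each of $x,y$ lies on an odd inner face. In the other weighting, therefore, $G$ is exceptional, $e$ is even, and $o(x),o(y)\ge3$.

A vertex with $o(v)\ge3$ is an apex or lies on no even face. Among the outcomes of Step 3 above, the only even edge joining two such vertices is $zz'$ in $\Pi$. It is excluded because the paths $zd_1d_4z'$ and $zd_1d_2d_3d_4z'$ have weights 1 and 3.

In (X1), write $h$ for the hub and $ht$ for the spoke of weight 0. If $e=ht$, then $H$ has type 2. Otherwise, by symmetry, $A=\{a\}$ and $e=ta$. If $B$ is a single vertex, then $G=K_4$ and its three even edges are symmetric, so $H$ again has type 2. If not, let $b,b'$ be the ends of $B$ adjacent to $t,a$ respectively. The paths $tha$ and $tbhb'a$ have weights 1 and 3, a contradiction.

*Case $j=3$.* In each weighting exactly one of $L,R$ is even. When $e$ is even, neither of its ends is the apex of that face. By Lemma 6, each end lies on at most one odd inner face.

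Consequently neither end is an apex when $e$ is odd. In that weighting $e$ is an odd edge of a square, say $e=d_1d_2$ in $D_0$. Consider the path $F_1-e$, and the path formed by $d_1d_4$, $F_3-d_3d_4$ and $d_3d_2$. Their weights are $w(F_1)-1$ and $w(F_3)-1$. These differ by 2 by Proposition 8, a contradiction. ∎

**Lemma 10.** Give each of two edges $e,f$ of a simple 3-connected weighted graph $G$ a choice of one even and one odd weight. The four resulting weightings are not all good.

*Proof.* Suppose they are, and let $e=xy$. Then $H=G-e$ is a cap for both weights of $f$. In each case there is an odd cycle $N\in\{H-x,H-y,H-x-y\}$ such that all edges of $H$ outside $N$ are odd.

The same $N$ cannot serve for both parities of $f$. No cycle properly contains another, so the two cycles are $H-x$ and $H-y$. Then $x$ is adjacent in $G$ to all other vertices and has degree 3, so $G=K_4$.

In both weightings, $H$ consists of an odd triangle and two odd edges, so $w(H)$ is odd. But changing the parity of $f$ changes the parity of $w(H)$. ∎

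## 5. Proof of Theorem 1

Call a 2-connected weighted graph *reduced* if it is a digon, or if it has minimum degree at least 3 and no two parallel edges of the same odd weight. By reversing the two operations, every 2-connected weighted graph is an expansion of a reduced one. It remains to prove the following.

**Proposition 11.** Every reduced good graph $G$ is basic.

We use this standard fact:

(∗) If a simple graph on at least three vertices has no subdivision of $K_4$, and $st$ is an edge, then some vertex other than $s,t$ has degree at most 2.

Indeed, such a graph is a spanning subgraph of a 2-tree [5, §7.3]. A 2-tree is a triangle or has two nonadjacent vertices of degree 2.

*Proof.* Digons are of type (O) or (A). If $G$ has two vertices and at least three edges, its weights are distinct and do not include both 1 and 3. They are therefore $0,2,\pm1$, and $G$ is an annulus. By Proposition 8, we may now assume that $G$ has at least three vertices and is not a simple 3-connected graph.

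A *2-separation* divides the edges of $G$ between two subgraphs, its *sides*. Each side has at least two edges, and the sides share exactly two vertices $x,y$, which we take as terminals.

**Case 1: some 2-separation has two balanced sides.** Each side is a chain of blocks. So $G$ is a ring of balanced blocks, each attached to the rest at two vertices. We claim that each block $B$ is outerplanar.

Two parallel edges of $B$ must have weights 0 and 2. By Lemma 4(a), they then form all of $B$. So assume that $B$ is simple. It has no subdivision of $K_4$.

Suppose $B$ contains a subdivision of $K_{2,3}$ with vertices $s,t$ of degree 3. The interiors of its three paths lie in different components of $B-\{s,t\}$, since otherwise there is a subdivision of $K_4$. One of these components, $J$, contains no attachment vertex. Then $B[V(J)\cup\{s,t\}]+st$ contradicts (∗), since $st$ can be routed through another component. This proves the claim.

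Draw the blocks as outerplane graphs arranged in a ring. All vertices lie on the two faces inside and outside the ring. All other faces are even, and the chords of the blocks are odd by Lemma 4(a).

The two ring faces have the same parity. If they were even, $G$ would be balanced, and hence simple by the argument above. This contradicts (∗) and Lemma 4(b). So $G$ is an annulus.

**Case 2: every 2-separation has an unbalanced side $H$.** By Menger's theorem, two disjoint paths join $\{x,y\}$ to an odd cycle of $H$. So $\Sigma(H)$ contains both parities. Hence the spectrum of the other side $H'$ has no two elements differing by 2.

Suppose $H'$ is balanced. Then $\Sigma(H')=\{a\}$ for some $a$. Every edge of $H'$ lies on an $x$–$y$ path in $H'$, so parallel edges would have equal weights. Thus $H'$ is simple and has at least three vertices. Adding an edge $xy$ of weight $2-a$ leaves it good and balanced. By Lemma 4(b) and (∗), a nonterminal vertex has degree at most 2, a contradiction.

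It follows that every side of every 2-separation has a spectrum consisting of exactly one even and one odd element.

Now take the Tutte decomposition of $G$ [8]. It is a tree of *parts*, each of which is a simple 3-connected graph, a cycle, or a bundle of parallel edges, with at least three edges. Each edge of the tree corresponds to a 2-separation, and to a *virtual edge* in each of the two incident parts. The virtual edges of one part represent internally disjoint sides. So the part is good whenever each virtual edge independently receives either weight in the spectrum of its side.

A cycle has at most two virtual edges, since three would produce every residue. A bundle has at most two, by Lemma 4(a). A 3-connected part has at most one, by Lemma 10. The tree has more than one node, so it is a path whose inner nodes are cycles and bundles.

An end part is not a cycle, since $G$ has minimum degree at least 3. If it is a bundle, its real edges have distinct weights in a two-element spectrum, so they form an odd digon. If it is 3-connected, its real edges form a cap by Proposition 9.

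Build $G$ along the path, starting from one end. An inner cycle adds rails. An inner bundle adds edges between the current terminals. The enlarged graph is again a side, so its spectrum does not grow. Each added edge therefore has its weight in the previous spectrum, and goodness forces the odd element. So it is a rung, and $G$ is a capped ladder. ∎

## 6. Proof of Theorem 2

Put $p=2k+1$. Every even cycle has length at least $2p$. For a graph $H$ with $n$ vertices and $m$ edges, define
$$\Phi(H)=p(m-n+2)-m=2km-p(n-2).$$
We must show that $\Phi(G)\le\gamma$.

The function $\Phi$ is additive when two edge-disjoint graphs are glued at two vertices. A path of length $\ell$ has $\Phi=p-\ell$. Attaching a pendant path of length $t$ lowers $\Phi$ by $t$. For a 2-connected plane graph, Euler's formula gives
$$2\Phi=\sum_{F}(2p-|F|),\tag{1}$$
where $|F|$ is the length of the face $F$. This settles the upper bound for $g=4k+2$.

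In the other cases, put $\delta=3$ if $g=4k-1$ and $\delta=1$ otherwise, so that $\gamma=2\delta-1$. An odd cycle has length at least $2p-\delta$. Two odd faces with different residues contribute together at most $2(\delta-1)$ to (1).

### Light graphs

Consider two-terminal subgraphs of $G$. Call $H$ *light* if it has paths $P,Q$ between its terminals, possibly equal, such that
$$2\Phi(H)+|P|+|Q|\le2p+\delta i,$$
where $i\in\{0,1\}$ is the parity of $|P|+|Q|$.

A path is light. A subdivided type 1 cap is light by (1): take $P,Q$ to be the two paths bounding its outer face. Adding a subdivided rail preserves lightness.

Adding a path $R$ between the terminals also preserves lightness. If $R$ has the parity of one of $P,Q$, name that path $Q$. Now replace $Q$ by $R$. The left side changes by $2p-|Q|-|R|$. This is at most 0 if $Q$ and $R$ have the same parity. Otherwise it is at most $\delta$, and $i$ changes from 0 to 1.

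Finally,
$$\text{two light graphs glued at their terminals have }\Phi\le\delta.\tag{2}$$
To see this, pair their chosen paths into two cycles, at most $2-i-i'$ of which are odd. Their total length is at least $4p-\delta(2-i-i')$. Adding the two defining inequalities gives (2).

### The upper bound

Let $G$ be a counterexample with the fewest edges. By (1), it is not a cycle. Suppress its vertices of degree 2 to obtain a weighted graph $G^*$, whose edges correspond to paths of $G$.

Deleting such a path of length at least $p$ does not decrease $\Phi$. By minimality, this deletion cannot leave a 2-connected graph. Of two parallel odd paths, one has length at least $p$. So $G^*$ is reduced, and Proposition 11 applies.

If $G^*$ is an annulus, (1) gives $\Phi\le\delta$. If it is exceptional, its four odd faces do not all have the same residue, so $2\Phi\le2(\delta-1)+2\delta=2\gamma$.

Hence $G$ is a subdivided capped ladder, and all its rungs have length less than $p$. By (2), at least one cap has type 2.

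A type 1 cap has $\Phi\le\delta$ by (1). A type 2 cap $H$ has two odd inner faces with different residues. Its outer face consists of two odd paths $P_1,P_2$ between the terminals. Thus
$$2\Phi(H)\le2(\delta-1)+2p-|P_1|-|P_2|\le2(\delta-1).\tag{3}$$
If there is no rung, these bounds give $\Phi(G)\le2\delta-1$. So there is a rung.

For a type 2 cap $H$, let $H^+$ consist of $H$ and the rails between it and the nearest rung. Then
$$\Phi(H^+)\le\delta-2.$$
If there is such a rail, this follows at once from (3). If there is none, each $P_i$ forms an even cycle with the rung. Then $|P_i|>p$, and the first inequality of (3) gives the bound.

If exactly one cap has type 2, the part of $G$ outside $H^+$ is a light graph closed by a rung. By (2), $\Phi(G)\le2\delta-2$.

If both caps have type 2 and there are at least two rungs, apply (2) to the part from the first rung to the last. This gives $\Phi(G)\le2(\delta-2)+\delta\le2\delta-1$.

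The remaining case is $G=H_1^+\cup R\cup H_2^+$, with a single rung $R$. By minimality, $\Phi(H_i^+\cup R)\le2\delta-1$ for $i=1,2$. Since $\Phi(G)\ge2\delta$, we must have $\delta=3$ and $\Phi(H_i^+\cup R)=5$ for both $i$.

By (1), the faces of $H_i^+\cup R$ containing $R$ then have length $2p-3$. So each $H_i^+$ has a path between its terminals of the even length $2p-3-|R|$. These two paths form a cycle of length divisible by 4, a contradiction.

### Sharpness

We use the following two-terminal graphs.

- $I_q$ is a path of length $q$. It has $\Phi=p-q$.
- $J_q$ consists of parallel paths of lengths $p-1$ and $q-1$, followed by a rail of length 1. It has $\Phi=p-q+1$ and terminal path lengths $p,q$.
- $T$ consists of paths $xa,xb,ab,ay,by$ of lengths $p-2,1,p-2,2,p-1$. It has $\Phi=2$ and cycle lengths $2p-3,2p-1,2p$. Its $x$–$y$ path lengths are $p$, $p+1$ and $3p-5\equiv p+1\pmod4$.
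- $T'$ is obtained from $T$ by adding a rail, a rung, a rail, a rung and a rail. The rails have length 1 and the rungs have length $p-2$. It has $\Phi=3$. Its terminal path lengths are $p-1$, $p$, and those of $T$ increased by 3.

Glue the graphs in one column of the table in parallel with any number, at least two, of copies of $I_p$.

| $\Phi$ | 5 | 4 | 3 | 2 | 1 | 0 | −1 | −2 | −3 |
|---|---|---|---|---|---|---|---|---|---|
| graphs | $T,T'$ | $T,J_{p-1}$ | $T,I_{p-1}$ | $T$ | $I_{p-1}$ | none | $I_{p+1}$ | $J_{p+3}$ | $I_{p+3}$ |

The result is 2-connected, and the listed lengths show that it is good. Its girth is at least $2p-3$ in every column, at least $2p-1$ if $\Phi\le1$, and at least $2p$ if $\Phi\le0$. Subdividing an edge four times lowers $\Phi$ by 4. So every value $\Phi\le\gamma$ occurs with girth at least $g$.

Given $n$, choose the value $\Phi\in(\gamma-2k,\gamma]$ with $\Phi\equiv2-n\pmod{2k}$. A graph with this value has order congruent to $n$ modulo $2k$. Each further copy of $I_p$ adds $2k$ vertices and preserves $\Phi$. So the bound is attained for all large $n$. ∎

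## 7. Proof of Theorem 3

### Part 1

Give charge 3 to each vertex of degree 2 and charge $-1$ to each other vertex. We must show that the total charge $4n_2-n$ is at least 3.

Write $G$ as an expansion of a reduced graph $G^*$. Each edge of $G^*$ becomes a *piece* of $G$. Pieces are built from single edges by series composition, and by parallel composition of pieces of the same odd weight. For a piece, let $a\in\{1,2,3,4\}$ represent the common weight of its terminal paths, and let $s$ be the charge of its nonterminal vertices.

A path of length $\ell$ has $s=3(\ell-1)$. We prove the following by induction.

- A parallel composition has $s\ge10$ if $a=1$, and $s\ge12$ if $a=3$.
- Every piece that is not a path has $s\ge8$, and $s\ge10$ if $a\in\{1,4\}$.

In a parallel composition with $a=3$, each constituent has $s\ge6$. If $a=1$, some constituent is not a single edge, because $G$ is simple. That constituent has $s\ge10$.

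A series composition that is not a path splits into single edges and $j\ge1$ parallel compositions. At most $2j$ junctions have negative charge, so $s\ge8j$. If $s<10$, then $j=1$, the parallel composition has weight 1, and no junction has degree 2. There are then one or two single edges, so $a\in\{2,3\}$. This completes the induction.

In particular, $s\ge3(a-1)$ always. If $G^*$ is a digon, then $G$ is a cycle or has charge at least $8-2$, and we are done. Assume that $G^*$ is not a digon.

Let $\ell(e)\in\{1,2,3,4\}$ represent $w(e)$. For a subgraph $H$ of $G^*$, put
$$\xi(H)=\sum_{e\in E(H)}(\ell(e)-1),\qquad \tau(H)=3\xi(H)-|V(H)|.$$
The charge of $G$ is at least $\tau(G^*)$, so it suffices to show that $\tau(G^*)\ge3$. An even edge has $\xi\ge1$. Since $G^*$ is reduced, an even cycle with $i$ edges has $\xi\ge6-i$.

**Exceptional graphs.** Three times the number of even edges, minus the number of vertices, equals $5,9,10$ for $K_4,\Pi,\Gamma$ respectively. Each additional vertex in (X1) or (X3) raises this quantity by 2. Each contraction lowers it by 2. There is at most one contraction in (X2), and there are at most three in (X3). So $\tau\ge4$.

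**Annuli.** Suppose there are $v$ vertices and $r$ even faces. There are then $v+r$ edges, so minimum degree 3 gives $v\le2r$. The even faces have at most $2(v+r)-v\le4r$ edge incidences in total. Hence $2\xi\ge6r-4r$, and $\tau\ge r$.

If $r\le2$, then $v\le4$. Replacing each edge $e$ by a path of length $\ell(e)$ gives a simple good graph with $\xi$ vertices of degree 2. By [4], $\xi\ge3$, so $\tau\ge5$.

**Capped ladders.** Write a spectrum as $\{a,a+1\}$ with $a\in\{0,1,2,3\}$, and set
$$(h_0,h_1,h_2,h_3)=(1,0,3,2).$$
Each cap of $G^*$ has $\tau\ge h_a$, as the following cases show.

- A digon with lengths 1 and 2 has $a=1$ and $\tau=1$. Any other digon cap has $\tau\ge7$.
- In any other type 1 cap, let $X\cup Y$ have $j\ge1$ edges. Minimum degree 3 gives at most $j+4$ vertices. One even triangle and the other $j-1$ even edges give $\xi\ge j+2$. So $\tau\ge4$.
- In a type 2 cap, let $A\cup B$ have $j$ edges. There are $j+4$ vertices and $j+2$ even edges. So $\tau\ge3$ unless $j=0$ and all lengths are 1 or 2. In that case $a=3$ and $\tau=2$.

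Between consecutive rungs or caps there are at most two rails, by the minimum degree condition. Let $t$ be their total length. They change $\tau$ by at least $0,-1,-2,1$ when $t=0$, $t=1$, $t=2$, $t\ge3$ respectively. They also replace $a$ by $a'=a+t\bmod 4$.

In each case, the bound $\tau\ge h_a$ before the rails gives $\tau\ge1-a'$ after them. A rung adds 0 to $\tau$ if $a'\in\{0,1\}$ and adds 6 otherwise. It therefore restores $\tau\ge h_{a'}$.

At the final gluing, the parameters $a,b$ of the two spectra satisfy $a+b\equiv1\pmod4$. Hence
$$\tau(G^*)\ge(1-a)+h_b+2=3.$$

**Equality.** Take $T$ from Section 6 with $p=3$. Below, rails and rungs have length 1 unless stated otherwise. Add a rail to $T$. Then repeat the following sequence $i\ge0$ times: a rung, a rail, a rung, and two rails of lengths 1 and 2, one at each terminal. Finish with a rung, a rail, a rung, a rail and a second copy of $T$. This is a subdivided capped ladder with $n=13+4i$ and $n_2=4+i$.

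### Part 2

Let $\lambda(G)=\sum_v\max(0,3-\deg v)$. We show by induction that every nonempty good graph satisfies $n\le8(\lambda-2)$.

This holds for $K_1$. If $G$ is 2-connected, then $\lambda=n_2\ge3$ by [4]. For $n_2=3$, we have $n\le8$ by [2]. For $n_2\ge4$, Part 1 gives $n\le4n_2-3\le8(n_2-2)$.

Otherwise split $G$ into two smaller graphs $G_1,G_2$. Separate components if $G$ is disconnected, delete a bridge if it is connected and has one, and otherwise split at a cut vertex. In the last case, the cut vertex has degree at least 2 in both graphs. In every case
$$n\le|V(G_1)|+|V(G_2)|,\qquad\lambda(G_1)+\lambda(G_2)\le\lambda(G)+2,$$
which completes the induction. When the minimum degree is at least 2, we have $\lambda=n_2$, and the bound follows.

For equality, glue $T$ and $J_2$ in parallel, with $p=3$. This good graph has eight vertices, three of them of degree 2. Join $r$ copies in a row by disjoint bridges between vertices of degree 2. The result has $n=8r$ and $n_2=r+2$. ∎
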